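# How large a matching does a degree sequence force?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ν_min(d) be the least matching number of a graph with degree sequence d. This is the best possible lower bound on the matching number in terms of degrees. We show that ν_min(d) can be computed to within 1 in polynomial time, and that computing it exactly is NP-hard. In fact it is coNP-complete to decide whether every realization of d has a perfect matching. The same reduction shows that recognizing forcibly Hamiltonian sequences is coNP-hard. We also describe all linear lower bounds for connected graphs of any fixed maximum degree, which Haxell and Scott did for maximum degree three.

## 1. Introduction

Graphs are finite and simple, and degree sequences are given as explicit lists. We write ν(G) for the matching number and n_i for the number of vertices of degree i. A graphic sequence is *forcibly P* if all its realizations have property P.

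### Previous work

Following Biedl et al. [3], Haxell and Scott [8] asked which linear functions of the n_i bound ν from below, up to an additive constant. They answered this for connected graphs of maximum degree three. For larger maximum degree, Henning and Yeo [9] determined the bounds that depend only on the numbers of vertices and edges.

The underlying question is what the whole degree sequence forces. Nash-Williams [12] began this line of work with forcibly Hamiltonian sequences; see the surveys [2, 13]. Chvátal [6] found the best *monotone* sufficient condition for Hamiltonicity. Las Vergnas found the corresponding condition for matchings (see [2, 5]). Such conditions can be far from necessary. For (2,…,2), no monotone condition guarantees more than two independent edges, although ν_min ≥ n/3.

Erdős, Kharel, Mezei and Toroczkai [7] gave further lower bounds on ν_min. Several neighbouring problems are solvable exactly in polynomial time:

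- minimizing ν over trees, or over bipartite graphs with prescribed degrees on each side [4];
- deciding whether every realization has a *fractional* perfect matching [10];
- *maximizing* ν over all realizations [1, 7].

To my knowledge, no additive approximation to ν_min was known. Nor was the complexity of forcing a perfect matching or a Hamilton cycle.

### Results

**Theorem 1.** From a graph Γ one can construct in polynomial time a graphic sequence d of even length such that:

- if Γ is 3-colourable, some realization of d has no perfect matching;
- otherwise, every realization of d has a Hamilton path.

Consequently, deciding whether a sequence forces a perfect matching is coNP-complete, computing ν_min is NP-hard, and recognizing forcibly Hamiltonian sequences is coNP-hard.

For the last assertion, add a vertex adjacent to all others. Thus, unless NP = coNP, neither class of sequences has a characterization with polynomially checkable certificates. In particular, Chvátal's condition cannot be completed to an efficiently testable necessary and sufficient condition unless P = NP.

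Nevertheless, the difficulty concerns only one edge.

**Theorem 2.** There is a polynomial-time algorithm that, given a graphic sequence d, constructs a realization G with ν(G) ≤ ν_min(d) + 1.

Hence ν(G) − 1 is an efficiently computable lower bound for all realizations of d, and it is within 1 of best possible for every d. By Theorem 1 the error cannot be removed unless P = NP. The exponent of the running time is a very large absolute constant, which I have not tried to reduce.

Finally, let L_Δ be the set of x ∈ ℝ^Δ for which there is a constant K such that ν(G) ≥ Σ x_i n_i − K for all connected G of maximum degree at most Δ. A *piece* Q is a connected graph of odd order with e(Q) ≥ 1 additional half-edges attached. Its degrees d(v), counting half-edges, must be at most Δ. Put y_i = 1 − 2x_i and y(Q) = Σ_{v∈Q} y_{d(v)}.

**Theorem 3.** Let Δ ≥ 2. Then x ∈ L_Δ if and only if y_2,…,y_Δ ≥ 0 and there are t ∈ ℝ and μ ≥ 0 such that

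$$tj+\mu(j-1)\le 1+y_j\qquad(1\le j\le\Delta),\tag{1}$$

$$y(Q)+t\,e(Q)+\mu\ge 1\qquad\text{for every piece }Q\text{ of order at most }\Delta+3.\tag{2}$$

In particular, L_Δ is a rational polyhedron.

### Standard tools

Write |G| for the order of G, o(G) for its number of odd components, and def(G) = |G| − 2ν(G). For a function h, write h(X) = Σ_{v∈X} h_v. All of the following facts except (ZZ) can be found in [11].

**(TB)** def(G) = max_S (o(G−S) − |S|). If S is a largest maximizer, every component of G−S is factor-critical: deleting any one vertex leaves a graph with a perfect matching.

**(EG)** A nonnegative integer function h with even sum is graphic if and only if every set X satisfies
$$h(X)\le |X|(|X|-1)+\sum_{v\notin X}\min(|X|,h_v).$$

**(ZZ)** A sequence of integers in [b,a], with b ≥ 1 and even sum, is graphic if its length is at least (a+b+1)²/(4b) = a + 1 + (a−b+1)²/(4b) [14].

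**(Flow)** Let r and f be nonnegative integer functions with equal sums on the sides Z and C of a bipartite graph. There is a subgraph with these degrees if and only if r(U) ≤ Σ_{c∈C} min(f_c, |N(c)∩U|) for all U ⊆ Z.

Maximum matchings, and spanning subgraphs with prescribed degrees, can be found in polynomial time.

## 2. Two intermediate problems

An instance of CORRIDOR consists of:

- integers 1 ≤ W ≤ L, with L even;
- nonnegative integers δ_1,…,δ_L;
- integers λ_t ≤ μ_t for 0 ≤ t ≤ L, with λ_0 = μ_0 = 0 and λ_L = μ_L.

A solution is a walk ξ_0,…,ξ_L with ξ_t − ξ_{t−1} ∈ {0, δ_t} and λ_t ≤ ξ_t ≤ μ_t that has no *conflict*. A conflict is an index j with ξ_j = λ_j and ξ_{j+W} = μ_{j+W}.

**Lemma 4.** 3-colourability reduces in polynomial time to CORRIDOR with polynomially bounded numbers.

*Proof.* Let V(Γ) = {0,…,w−1}, with w ≥ 2. We start with a standard grid encoding. Take cells u = 0,…,2w²−1, each to receive a value in Ω = {1,2,3}². For a,b ∈ V(Γ), cell aw + b(w+1) represents the colours of the pair (a,b). These cells are distinct. We require that:

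- the cells for (a,b) and (a+1,b) agree in their second coordinate;
- the cells for (a,b) and (a,b+1) agree in their first coordinate;
- the two coordinates at (a,b) are equal if a = b, and different if ab ∈ E(Γ).

These requirements are satisfiable exactly when Γ is 3-colourable. All of them can be expressed by forbidding pairs of values at cells (u, u+w) or (u, u+w+1). Each such pair of cells has at most 81 forbidden pairs of values.

*A walk with nine choices per step.* Put m = 163 and W_0 = 2mw + m. Cell u owns the steps t = 2mu + l with 1 ≤ l ≤ 2m. For l < 2m, we will choose a bijection π_t : Ω → {0,…,8} and set g_t(ω) = 9^l π_t(ω). When 2m divides t, set g_t = 0 and λ_t = μ_t = 0.

At step t the walk chooses ω_t ∈ Ω and moves by g_t(ω_t) − g_{t−1}(ω_t). Its displacement across cell u is

$$\sum_{l=1}^{2m-1}9^l\bigl(\pi_{2mu+l}(\omega_{2mu+l})-\pi_{2mu+l}(\omega_{2mu+l+1})\bigr).$$

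By uniqueness of base-9 expansions, this is zero exactly when all choices in the cell equal one value ω. In that case ξ_t = g_t(ω) throughout the cell.

Assign the l-th forbidden pair for (u, u+w) to position j = 2mu + l. Assign the l-th forbidden pair for (u, u+w+1) to j = 2mu + m + 81 + l. In each case j + W_0 lies in the second cell. All these positions j and j + W_0 are distinct, and none is divisible by m.

If the pair assigned to j is (ω,ω′), choose π_j(ω) = 0 and π_{j+W_0}(ω′) = 8. Set λ_j = 0 and μ_{j+W_0} = g_{j+W_0}(ω′). Set all unspecified lower bounds to −1 and all unspecified upper bounds to 9^{2m}; these are never attained. Conflicts at lag W_0 now correspond exactly to forbidden pairs.

*Two choices per step.* Put E = 9^{2m+2}. Replace step t by nine optional steps, of sizes E + g_t(ω) − g_{t−1}(ω) for ω ∈ Ω. At position 9t use the old bounds plus tE. At other positions use unattainable bounds, namely −1 and one more than the sum of all step sizes. Put W = 9W_0. Since E > 11·9^{2m}, the bounds force exactly one step to be taken in each group of nine. The new instance is therefore equivalent. ∎

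An instance of SPLIT has a set Z of *rows* with prescribed degrees r_z, and disjoint sets C_0, C_1, C_2 of *columns* with prescribed positive degrees f_c. The two degree sums are equal. A solution is a bipartite graph with these degrees in which no row has neighbours in both C_1 and C_2.

**Lemma 5.** CORRIDOR with polynomially bounded numbers reduces in polynomial time to SPLIT. The resulting instance has |Z| = 2L, |C_0| = 4L−1 and all r_z ≥ 40L. Each of C_1 and C_2 contains a column of degree L, and the degree sum is polynomially bounded.

*Proof.* Put H = 4L². For 0 ≤ i,j ≤ L define

$$\varepsilon_{ij}=(i-j-W)^2-1-(W^2-1)(\mathbf 1_{i=0}+\mathbf 1_{j=L}),\qquad c_{ij}=H(\mu_i-\lambda_j)+\varepsilon_{ij}.$$

Then ε_{ij} = −1 if i = j + W, and 0 ≤ ε_{ij} < H otherwise. Also c_{00} = c_{LL} = 0. A walk from 0 with the permitted steps solves CORRIDOR if and only if

$$H(\xi_i-\xi_j)\le c_{ij}\qquad\text{for all }i,j.\tag{3}$$

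Indeed, the cases j = 0 and i = 0 imply the corridor bounds. Given those bounds, (3) fails exactly at a conflict.

Let Φ(p) = p(4L−p). The terms in ij cancel in c_{ij} − Φ(i+j). So there are integers α_i and β_j, with α_0 = β_0 = 0, such that

$$c_{ij}=\Phi(i+j)+\alpha_i+\beta_j.$$

Put D(j) = H(δ_1+…+δ_j). Let M be ten times the maximum of H, D(L) and all |α_i| and |β_j|. Define

$$\rho_t=M(L+1-t),\qquad P(i)=\sum_{t\le i}\rho_t,$$
$$F_1(i)=P(i)+\alpha_i,\qquad F_2(j)=P(j)+D(j)+\beta_j.$$

The functions F_1 and F_2 on {0,…,L}, and Φ on {0,…,2L}, vanish at 0 and have positive decreasing increments. Any such integer function F can be written as F(p) = Σ_c min(f_c,p): take F(p) − F(p−1) columns of degree at least p, for each p ≥ 1 in its domain, and none of larger degree. Let C_0, C_1, C_2 represent Φ, F_1, F_2 in this way.

For each t = 1,…,L take a pair of rows, of degrees ρ_t and ρ_t + Hδ_t. The row and column sums agree because c_{LL} = 0. The other stated properties are immediate.

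A solution partitions Z into sets Z_1 and Z_2 of size L, the neighbourhoods of C_1 and C_2. For any such partition, let R_a(i) be the sum of the i largest degrees in Z_a. By (Flow), the partition supports a solution exactly when

$$R_1(i)+R_2(j)\le\Phi(i+j)+F_1(i)+F_2(j)\qquad\text{for all }i,j.\tag{4}$$

Taking one index to be zero in (4) gives R_a(i) < P(i) + M. This forces every pair of rows to be separated. Otherwise, if pair t is the first to lie in a single class Z_a, then R_a(t+1) ≥ P(t) + ρ_t = P(t+1) + M.

Partitions separating all pairs correspond to walks: take step δ_t when Z_1 receives the row of degree ρ_t + Hδ_t. Then R_1(i) = P(i) + Hξ_i and R_2(j) = P(j) + D(j) − Hξ_j. So (4) is exactly (3). ∎

## 3. Proof of Theorem 1

Apply Lemmas 4 and 5 to Γ. Put S = C_0, s = |S| and k = r(Z). Then k ≥ 80L, and there are at most k columns. Let N be k times a sufficiently large even absolute constant. Constants in O(·) do not depend on this choice.

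Take disjoint sets Z, S, T, A, B with

$$|T|=s,\qquad C_1\subseteq A,\quad |A|=8N+1,\qquad C_2\subseteq B,\quad |B|=5N+1.$$

Their total size n is even. Put f_v = 0 on B∖C_2, and define d as follows.

| vertex v in | degree d_v |
|---|---|
| Z | r_v |
| T | s |
| S | n − 1 − 2L + f_v |
| C_1 | s + 8N + f_v |
| A∖C_1 | s + 7N |
| B | s + 5N + f_v |

Suppose SPLIT has a solution, with row classes Z_1 and Z_2. Add to it all edges from S to vertices outside Z. Make A and B cliques, and then delete an N-regular graph on A∖C_1. The result realizes d. Deleting S leaves s isolated vertices and the two odd sets A∪Z_1 and B∪Z_2, with no edges between them. So there is no perfect matching.

If d is not graphic, SPLIT therefore has no solution, and we output (1,1) instead. It remains to prove the following.

**Claim.** If a realization G of d has no Hamilton path, then SPLIT has a solution.

Add a universal vertex to obtain a non-Hamiltonian graph G⁺. Let S⁺ consist of S and the new vertex.

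### Step 1: covering T by paths

We construct a linear forest F in G⁺ in which every edge meets T and every vertex of T has degree two.

Partition T into paths T_1,…,T_p, each a longest path in the graph induced by the vertices of T not yet used. Treat these paths in reverse order, joining their two ends to vertices outside T.

When T_i is treated, q = p − i paths have already been treated. Its ends have no neighbours on those paths. Since they have degree s+1 and |T| = s, each end has at least q+2 neighbours outside T.

Regard the q extended paths as edges. They form a linear forest on the vertices outside T, with at most max(q−1,0) vertices of degree two. Join one end of T_i to a vertex y of degree less than two. For the other end, avoid the vertices of degree two, the vertex y, and the other end of the path containing y. This excludes at most q+1 vertices, so a choice exists.

We can also ensure:

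(∗) If some vertex of T has a neighbour outside S⁺ in G⁺, then the same is true in F.

This is automatic if G[T] has an edge. Otherwise, begin with an edge from T to a vertex outside S⁺.

Add the unused vertices of S⁺∪Z to F as trivial paths. Now F has fewer than 10L paths, and fewer than 8L vertices in A∪B. Obtain A′ and B′ from A and B by deleting the interior vertices of F, and put J = G[A′∪B′].

In J, vertices of A′ have degree at least 7N−k, and all but k of them have degree at most 7N+k. Vertices of B′ have degree at least |B′|−k.

### Step 2: the structure of J

Call a graph I *flexible* if, for every set 𝓜 of at most k disjoint vertex pairs, I + 𝓜 has a Hamilton cycle through all of 𝓜. We use the closure method of Bondy and Chvátal [5]:

*If u and v are nonadjacent with degree sum at least |I| + k, and I + uv is flexible, then I is flexible.*

To see this, suppose the cycle for 𝓜 uses uv ∉ 𝓜. Delete uv to get a path u = v_1,…,v_{|I|} = v. At least k+1 indices i have both uv_{i+1} and vv_i in I. Choose one with v_iv_{i+1} ∉ 𝓜, and replace that edge by these two.

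So a graph is flexible if repeatedly joining such pairs makes it complete. We show that one of the following holds:

(a) J is flexible;

(b) V(J) has a partition P, Q, with Q ⊆ B′ and |Q| ≥ 4N, such that J[P] and J[Q] are flexible.

Let A_1 be the set of vertices of A′ with at least 3k neighbours in B′, and put A_2 = A′∖A_1. In the closure process for J, first make A′ a clique. Then join A_1 completely to B′.

Any vertex of B′ whose degree is now at least |B′| + 2k can be joined to all of A′. If there are at least 3k such vertices, we can then join all of A′ to B′, and finally make B′ a clique. This gives (a).

Otherwise |A_1| < |B′| + 2k, and all but 3k vertices of B′ have fewer than 3k non-neighbours in A_1 in J. Write |A_1| = aN. Then e_J(A_1,B′) ≥ 5aN² − O(kN), so

$$e_J(A_1,A_2)\le 2aN^2+O(kN).$$

Each vertex of A_2 has at least 7N − 4k − |A_2| = (a−1)N − O(k) neighbours in A_1. Hence

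$$(8-a)(a-1)-2a\le O(k/N).$$

The left side is at least 1/4 on [3/2, 11/2], and a < 11/2. Therefore a < 3/2.

Let B_2 consist of the vertices of B′ with at least N/2 neighbours in A_2. Since e_J(A_2,B′) = O(kN), we have |B_2| = O(k). Put Q = B′∖B_2 and P = A′∪B_2.

The minimum degree of J[Q] is at least 3N − O(k), which exceeds (|Q|+k)/2. So J[Q] is flexible.

In J[P], the degrees on A_2, A_1 and B_2 are at least 7N − O(k), 2N − O(k) and N/2 respectively, while |P| = 8N + O(k). We can join A_2 to all of A′, and then to B_2. All degrees are now at least |A_2| > 6N, so the closure is complete. This gives (b).

### Step 3: trying to build a Hamilton cycle

Extend each end of a path of F that lies in S⁺∪Z by one edge to an unused vertex of J. A trivial path is extended twice. This is possible because these vertices have degree at least 40L, and fewer than 40L vertices must be avoided.

We obtain at most k disjoint paths with ends in J, whose interiors cover exactly V(G⁺)∖V(J). In case (a), treating these paths as prescribed pairs gives a Hamilton cycle of G⁺. So (b) holds.

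Call an extended path *crossing* if it has one end in P and one in Q. If the number of crossing paths is positive and even, then G⁺ is Hamiltonian, as follows. Pair up their ends in Q. Apply flexibility of J[Q] to these pairs and to the paths with both ends in Q. Delete the artificial pairs from the resulting cycle and attach the crossing paths. We now have disjoint paths, all with both ends in P, that cover everything outside P. Apply flexibility of J[P].

Call a path of F *free* if it has an end in S⁺. A vertex of S⁺ has at most 2L non-neighbours, so we can choose whether a free path becomes crossing. Hence there cannot be two free paths, or a free path together with another path that is crossing.

Counting trivial paths twice, the number of ends in S⁺ is 2(s+1) − e_F(T,S⁺). As there is at most one free path, this number is at most two. So e_F(T,S⁺) = 2s. It follows that S⁺∪T is the vertex set of a single free path, and that A′ = A and B′ = B. By (∗), all neighbours of T lie in S⁺.

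Moreover, **G[A∪B∪Z] has no path from P to Q**. A shortest such path would have its interior in Z. We could put it in F in place of the trivial paths it contains, and it would be a crossing path.

### Step 4: recovering the solution

Suppose Q ≠ B. A vertex of Q has degree at least s + 5N, but has at most s + 5N − 1 neighbours in S∪Q. It therefore has a neighbour in Z. This is impossible, since |Q| > k = r(Z). Thus Q = B and P = A.

A vertex of A now has at most s + 8N neighbours outside Z. For B the bound is s + 5N, and for S it is n − 1 − 2L. So every column c has at least f_c neighbours in Z. As Σ f_c = r(Z), equality holds throughout, and Z has no other edges. No row has neighbours in both A and B. The edges at Z therefore solve SPLIT, which proves the Claim.

Finally, a realization without a perfect matching is a polynomially checkable certificate, so the perfect matching problem is in coNP. ∎

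## 4. Proof of Theorem 2

Put def(d) = n − 2ν_min(d). We will show that, at a cost of 2 in deficiency, all but one part of an optimal Tutte–Berge decomposition can be made to use only boundedly many internal degrees.

### Four large parts are nearly regular

**Lemma 6.** Let K_1 ≥ 14 be an integer and put Λ = 500K_1². Let J be a disjoint union of graphs J_1,…,J_4, each of order at least Λ. Assume that two of them have matchings of size at least Λ/2, and that J has a vertex of degree at least Λ. Let h be the degree function of J, and assume every realization of h has deficiency at most 6.

Then there is an integer k ≥ K_1/105 such that every |J_i| > k − 14 and

$$|\{v:|h_v-k|\ge K\}|\le 105k/K\qquad\text{for all integers }14\le K\le K_1.$$

*Proof.* Let the orders be β_1 ≥ … ≥ β_4. Let k be the least nonnegative integer such that at least k+7 vertices have degree at most k. Then k ≥ 1, since def(J) ≤ 6. At most k+5 vertices have degree less than k. Considering J_3∪J_4 shows that k < β_3, so |J| ≥ 3k + Λ.

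**Claim.** Let 7 ≤ K ≤ K_1. Let T consist of k+K vertices of least degree, and let U be a disjoint set of size |T| − 7. There is no bipartite graph between T and U whose degrees c_v satisfy c_v = h_v on T and c_v ≤ h_v on U.

Suppose there is one. Put c = 0 elsewhere and h′ = h − c. It suffices to show that h′ is graphic. Adding the bipartite graph to a realization of h′ then gives a realization of h with deficiency at least |T| − |U| = 7.

Put k′ = k + K_1 and W = T∪U. Then |W| ≤ 2k′ and all c_v ≤ k′. Outside W we have h′ = h ≥ k. The sum of h′ is even.

Fix a nonempty set X. Write x = |X|, x_i = |X∩J_i| and a_v = |N_J(v)∩X|. Since h′(X) ≤ h(X) = Σ_v a_v, the right side of (EG) for h′ minus its left side is at least

$$\sum_{i\ne j}x_ix_j+\sum_{v\notin X}\bigl(\min(x,h'_v)-a_v\bigr).\tag{5}$$

The first sum is over ordered pairs.

*Case 1: k ≤ 10K_1.* With h in place of h′, every term of (5) is nonnegative. Choose u ∈ X and a matching of size Λ/2 in a part not containing u. Each matching edge that meets X contributes at least 1 to the first sum. Each matching edge that misses X contributes at least 1 to the second, since its ends have a_v < min(x,h_v). Replacing h by h′ loses at most 2k′² ≤ Λ/2. So (5) is nonnegative.

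*Case 2: k > 10K_1 and x ≤ k.* The right side of (EG) is at least x(|J| − |W| − 1) ≥ x(β_1 − 1) ≥ h′(X).

*Case 3: k > 10K_1 and x > k.* Put z_i = min(x_i,k), z = Σ z_i and b_i = min(β_i,k). Then Σ b_i ≥ 3k + 10K_1.

A vertex v ∈ J_i∖X outside W contributes at least k − z_i to (5). If v ∈ W, it contributes at least k − z_i − k′. Indeed, its contribution is at least −x_i, which suffices when x_i ≤ k, and at least −c_v, which suffices otherwise. Hence (5) is at least

$$\begin{aligned}\sum_{i\ne j}z_iz_j+\sum_i(b_i-z_i)(k-z_i)-2k'^2&\ge z^2-2kz+k\sum_i b_i-2k'^2\\&\ge 2k^2+10K_1k-2k'^2\ \ge\ 0.\end{aligned}$$

This proves the Claim.

We apply it three times. We use the following observation: demands of size at most q can be assigned cyclically to q vertices, producing a simple bipartite graph in which the loads of those vertices differ by at most one.

(i) *Fewer than k vertices have degree at least k+7.* Otherwise, take K = 7 and let U consist of k of them.

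(ii) *Σ_v max(k − h_v, 0) < 7k.* Otherwise, for K = 7 we have h(T) ≤ k². Distribute these edges cyclically among any k vertices outside T.

(iii) *For 14 ≤ K ≤ K_1, the number p of vertices of degree at least k+K is less than 98k/K.* Let T be as in the Claim, and let r be its largest degree. By (i), k ≤ r ≤ k+6 and p < k. Choose U to contain these p vertices, and note that |U| ≥ r.

Join each v ∈ T to min(h_v,p) of them. The remaining demands are each at most r − p. Distribute them cyclically over the rest of U, whose vertices have degree at least r. This succeeds if

$$(k+K)(r-p)\le r(k+K-7-p),$$

which is equivalent to p(k+K−r) ≥ 7r. The Claim therefore gives p < 7(k+6)/(K−6) ≤ 98k/K.

Statements (ii) and (iii) give the required count. If k < K_1/105, that count shows that all degrees are less than k + K_1 < Λ, a contradiction. Finally, a part of order β with 14 ≤ β ≤ k−14 would contribute at least β(k−β) ≥ 14(k−14) ≥ 7k to the sum in (ii). ∎

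### A nearly optimal realization with simple structure

**Proposition 7.** There is an absolute constant C with the following property. Every graphic sequence d_1 ≥ … ≥ d_n has a realization G on {1,…,n} and a vertex partition S, R, Y such that:

1. S is an initial segment together with at most one further vertex;
2. there are no edges between R and Y;
3. G[Y] has at most C distinct degrees;
4. o(G[Y]) + (|R| mod 2) − |S| ≥ def(d) − 2.

*Proof.* Choose G and S with o(G−S) − |S| = def(d). Subject to this, maximize |S|, and then d(S). By (TB), the components of G−S are factor-critical.

Suppose u ∈ S, v ∉ S and d_v > d_u. Replace d_v − d_u edges vw, with w ∉ N(u)∪{u}, by the edges uw. This only deletes edges from G−S, so it does not decrease o(G−S). Interchanging the names u and v now gives a realization of d with larger d(S), a contradiction. So we may assume S is an initial segment.

Let h be the degree function of G−S. Put

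$$K=10^5,\qquad K'=10^6K^2,\qquad K_1=105K',\qquad \Lambda=500K_1^2.$$

Call a component of G−S *heavy* if it has a vertex with h_v ≥ Λ. A heavy component has a matching of size at least Λ/2. If there are at most three heavy components, take R to be their union, and we are done.

Otherwise, list the heavy components as Q⁻, Q⁺, Q_1,…,Q_m, where Q⁻ has least order and Q⁺ has greatest order. Let r be a median degree in Q_m.

Consider any application of Lemma 6 in which Q_m is one of the four parts. At most 105k/300 < |Q_m|/2 vertices have degree differing from k by 300 or more. Hence |r − k| < 300. It follows that r ≥ 10⁵K², that all four parts have order at least r − 314, and that

$$\text{for }\theta\in\{K,K'\},\text{ at most }200r/\theta\text{ of their vertices have degree differing from }r\text{ by at least }\theta.\tag{6}$$

Call a vertex of a heavy component *atypical* if |h_v − r| > K, and *wild* if |h_v − r| > K′. Call a set *p-sparse* if it has at most pr/500 atypical vertices and at most pr/(5000K²) wild vertices.

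By optimality of G, the union of any four heavy components has no realization with deficiency above 4. Lemma 6 and (6) therefore show that every heavy component is 1-sparse and has order at least r − 314.

**Cleaning.** Let 𝒟 ⊆ {Q_1,…,Q_m} have 4-sparse union, and suppose each member contains a wild vertex. We rebuild the graph on Q⁻, Q⁺ and the members of 𝒟, preserving h.

Fix a typical vertex z ∈ Q⁻. Exchange each atypical vertex in a member of 𝒟 for a distinct typical vertex of Q⁻ − z. Each member Q becomes a set Q′ of the same odd size. All h-values in Q′ lie in [r−K, r+K]. They are also less than |Q′|, by the choice of Q⁻.

Join z to either 4K² or 4K²+1 vertices of each Q′, so that the remaining degree sum in Q′ is even. This uses at most 5K²|𝒟| ≤ r/250 < h_z edges at z.

The remaining degrees in Q′ are graphic. If their maximum is at most |Q′| − 2, this follows from (ZZ), since (2K+2)² ≤ 4(r−K−1). If their maximum is |Q′| − 1, the complementary sequence has at least 4K² positive entries, each at most 2K+1. Apply (ZZ) to those entries.

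The vertices left over from Q⁻∪Q⁺, together with the removed atypical vertices, form a set R⁺ containing z. Its size is q = |Q⁻| + |Q⁺| ≥ 1.9r. Its remaining degrees have even sum and are less than |Q⁺|. All but ℓ ≤ r/50 of them lie in [r−K, r+K].

We check (EG) for a subset of R⁺ of size x. If x ≤ r−K, the right side is at least x(q−ℓ−1) ≥ x(|Q⁺|−1), which suffices. If x > r−K, the right side minus the left is at least

$$x(x-1)+(r-K)(q-x-\ell)-x(r+K)-\ell q\ \ge\ -(r+1)^2+(r-K-\ell)q-\ell r\ >\ 0.$$

So these degrees are graphic too.

Keep all other edges, and put S′ = S∪{z} and R = R⁺ − z. We have a new realization of d. After deleting S′, the odd set R replaces Q⁻ and Q⁺, and each odd set Q′ replaces Q. The number of these mutually nonadjacent odd sets, including the untouched components, minus |S′| is def(d) − 2.

**All wild vertices can be cleaned at once.** Let 𝒟_j consist of those of Q_1,…,Q_j that contain a wild vertex. We show by induction that its union is 1-sparse for 0 ≤ j ≤ m−3.

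For j ≥ 1, the induction hypothesis makes this union 2-sparse, so we may clean 𝒟_j in the original graph G. In the result, consider the four parts R, Q_{m−2}, Q_{m−1}, Q_m. If their union had a realization with deficiency at least 7, substituting it would give a realization of d with deficiency at least (def(d) − 2) − 4 + 7 > def(d). So Lemma 6 applies.

The set R contains every atypical vertex from 𝒟_j, and degrees inside R differ from h by at most one. Thus (6) shows that the union of 𝒟_j is 1-sparse. This completes the induction.

At most three components remain, so the union of 𝒟_m is 4-sparse. Clean it, and let Y be the complement of S′∪R. Every degree inside Y lies in [0,Λ) or in [r−K′, r+K′]. The partition S′, R, Y has the required properties, with C = Λ + 2K′ + 1. ∎

### The algorithm

Take G, S, R, Y from Proposition 7, and let h be the degree function of G−S.

Suppose u < v lie outside S and h_u ≤ h_v. Since d_u ≥ d_v, the vertex u has at least h_v − h_u more neighbours in S than v has. Interchange the roles of u and v in G−S, including their membership of R and Y. Then transfer h_v − h_u neighbours in S from u to v, choosing them among the non-neighbours of v. This preserves d and properties 1–4.

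By such interchanges we may assume that h is nonincreasing outside S, and that vertices of Y come first among those with equal h. Then Y is a union of at most C intervals of {1,…,n}∖S, and h is constant on each. There are only n^{O(C)} possibilities for the data (S, R, Y, h|_Y). For each of them, do the following.

1. In the host graph consisting of all pairs that meet S or lie inside R, find a subgraph with degrees d on S∪R and d − h on Y.
2. Partition the multiset h|_Y into graphic subsequences, with as many of odd length as possible, and realize each separately.

The second task is a polynomial-time dynamic program. There are at most (n+1)^C submultisets, and for each we try every possible first part, testing it by (EG).

Whenever both tasks succeed, the union of their outputs realizes d. For the correct data, its deficiency is at least def(d) − 2 by property 4. Return a realization with the least matching number among those found. This proves Theorem 2. ∎

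## 5. Proof of Theorem 3

We have x ∈ L_Δ exactly when def(G) − Σ y_i n_i is bounded above on connected graphs of maximum degree at most Δ.

**Necessity.** Large connected i-regular graphs give y_i ≥ 0 for i ≥ 2. Suppose (1), (2) and μ ≥ 0 have no common solution. The coefficients of t and μ are integers, so Farkas' lemma gives nonnegative integers a_j and b_Q with

$$\sum_j ja_j=\sum_Q e(Q)b_Q\ \ge\ \sum_j a_j+\sum_Q b_Q,$$
$$\eta:=\sum_Q b_Q(1-y(Q))-\sum_j a_j(1+y_j)>0.$$

For large N, take a simple bipartite graph with Na_j nodes of degree j on one side, and Nb_Q nodes of degree e(Q) on the other. It has at least as many edges as nodes, so it contains a cycle. If it is disconnected, switch an edge of a cycle with an edge of another component, respecting the bipartition. Repeating this makes it connected.

Replace the nodes on the second side by the corresponding pieces. By (TB), the resulting connected graph satisfies def(G) − Σ y_i n_i ≥ Nη. So x ∉ L_Δ.

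**Sufficiency.** Increase t until (1) is tight for some j; this preserves (2). One-vertex pieces give

$$y_i+ti+\mu\ge1\qquad(1\le i\le\Delta).\tag{7}$$

Combining (7) with the tight inequality gives (2t+μ)j ≥ 2. Hence 2t + μ > 0.

Next we show that (2) holds for every factor-critical piece Q of order greater than Δ+3. Every vertex of Q has at least two neighbours in Q.

*Case t < 0 and μ ≤ 1.* Summing (7) gives y(Q) + te(Q) ≥ |Q|(1−μ) ≥ 1−μ.

*Case t < 0 and μ > 1.* Inequalities (1) and (7) give 2y_i ≥ μ(i−2). So y(Q) ≥ μe(Q)/2, and y(Q) + te(Q) ≥ 0 > 1−μ.

*Case t ≥ 0.* Let q be the odd member of {Δ+2, Δ+3}. Let i minimize y_i among the degrees occurring in Q. We construct a piece Q′ of order q.

- If Q has a vertex of odd degree j, take a Hamiltonian i-regular graph on q−1 vertices. Delete (j−1)/2 independent edges and join their ends to a new vertex carrying one half-edge.
- Otherwise i is even and e(Q) ≥ 2. Take a Hamiltonian i-regular graph on q vertices and cut one edge into two half-edges.

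Circulants provide the regular graphs needed. In both cases y(Q′) ≤ y(Q) and e(Q′) ≤ e(Q), so (2) for Q′ implies (2) for Q.

Now let G be connected, and let S be a largest maximizer in (TB). If S is empty, G is factor-critical, so n_1 = 0 and def(G) = 1 ≤ Σ y_i n_i + 1.

Otherwise the c components of G−S are factor-critical pieces. Let E count the edges leaving S, and E_S the edges inside S. Sum (1) over S and (2) over the components:

$$\sum_i y_in_i-\operatorname{def}(G)\ \ge\ \mu\,(E+E_S-|S|-c)+(2t+\mu)E_S\ \ge\ -\mu.$$

The last step holds because connectivity gives E + E_S ≥ |S| + c − 1. Thus x ∈ L_Δ. ∎
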